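\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\allowdisplaybreaks[1]
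\title{Sharp bi-parameter local linearization for the stochastic wave
equation with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the nonlinear stochastic wave equation on the line, with
noise white in time and fractional in space of index $H\in(1/4,1/2)$. For a
characteristic cell with sides $m\leq M$, Li and Wang linearized the mixed
increment with relative error $M^H$ by freezing the coefficient at a vertex.
Evaluating the coefficient along a free wave instead, we obtain the relative
error $m^HM^{1/2}$, and $M^{H+1/2}$ with a conditionally Gaussian
approximation. Both rates are sharp and hold under weaker hypotheses. We also
find the limit law of the frozen-coefficient remainder, which shows that its
order is exactly $M^H$. For smoother data, we double the convergence exponent
of the quadratic variation, compute its bias, and construct a corrected
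estimator of the diffusion multiplier with error $M^{H+1/2}$.
\end{abstract}

\noindent\textbf{Keywords.} Stochastic wave equation; rough noise; local
linearization; optimal rate; quadratic variation.

\noindent\textbf{MSC 2020.} 60H15; 60G17; 60G22; 60F05.

\section{Introduction and main results}

Our object of study is the equation
\begin{equation}\label{eq:SWE}
\begin{cases}
\partial_t^2u=\partial_x^2u+F(u)\dot W,&t>0,\ x\in\R,\\
u(0,\cdot)=u_0,\qquad\partial_tu(0,\cdot)=v_0,
\end{cases}
\end{equation}
where $\dot W=\partial_t\partial_xW$ and the centered Gaussian field $W$
satisfies
$$
\E[W(t,x)W(s,y)]=\frac{t\wedge s}2\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),
\qquad\frac14<H<\frac12.
$$

Balan et al.~\cite{BJQ} solved~\eqref{eq:SWE} for affine $F$, and Liu
et al.~\cite{LHW} did so for nonlinear $F$ with $F(0)=0$ and a bounded
Lipschitz derivative. The corresponding heat equation is treated
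in~\cite{HHLNT} and, without the condition $F(0)=0$, in~\cite{HuWang}.

Small increments of a nonlinear stochastic heat equation are close to those of
the additive equation, multiplied by the local value of the coefficient;
see~\cite{FKM,HP}, and~\cite{QTWX} for rough noise. Huang and
Khoshnevisan~\cite{HK} showed that this fails for the wave equation. Huang, Oh
and Okamoto~\cite{HOO} recovered it, for $H=1/2$, by passing to mixed
increments in null coordinates. Their result was carried over to $H>1/2$ by Liu
and Wang~\cite{LiuWang}, to damped Klein--Gordon equations by Rang and
Wang~\cite{RangWang} and by Y.~Li and Wang~\cite{YLiWang}, and to the present
rough noise by R.~Li and Wang~\cite{LW}. These works freeze the coefficient at
one vertex of a characteristic cell and bound the remainder from above.

The closest work is~\cite{LW}. We show that its remainder comes, to leading
order, from waves that enter the cell from the past. Keeping those waves in the
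coefficient reduces the error by a factor of at least $M^{1/2}$, where $M$ is
the longer side of the cell. We then identify the leading term of both the old
and the new remainder.

To state the hypotheses, put
$$
I_0(t,x)=\frac12[u_0(x+t)+u_0(x-t)]+\frac12\int_{x-t}^{x+t}v_0(y)\dd y.
$$

\begin{condition}\label{cond:main}
The coefficient and the data have the following properties.
\begin{enumerate}[label=\textnormal{(B\arabic*)}]
\item $F\in C^1(\R)$, and $F'$ is bounded and globally $\alpha$-H\"older for
some $\alpha\in(\frac1{2H}-1,1]$.
\item $I_0$ is $H$-H\"older on compact subsets of $[0,\infty)\times\R$.
\end{enumerate}
\end{condition}

Condition~1.1 of~\cite{LW} requires in addition that $\alpha=1$, that
$F(0)=0$, and that $I_0$ satisfy global bounds and a spatial integrability
condition.

Write $\norm\cdot_p$ for the $L^p(\Omega)$ norm, $\int_EA\dd W$ for the It\^o
integral of $\1_EA$, and $\Delta(P)=\{(q,y):0<q<t-|x-y|\}$ for the backward
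cone of $P=(t,x)$. By a \emph{solution} we mean a continuous adapted field such
that $u(P)=I_0(P)+\frac12\int_{\Delta(P)}F(u)\dd W$ and, on each compact set
and for each finite $p$,
\begin{equation}\label{eq:regular}
\norm{u(P)}_p\leq C,\qquad\norm{u(P)-u(P')}_p\leq C|P-P'|^H.
\end{equation}
Proposition~\ref{prop:wp} shows that there is exactly one. Under the hypotheses
of~\cite{LW} it is the solution studied there, since that solution
satisfies~\eqref{eq:regular} by \cite[Theorem~2.1 and Proposition~2.3]{LW}.

We identify $z=(\tau,\lambda)$ with the physical point
$(t_z,x_z)=\big(\frac{\tau+\lambda}{\sqrt2},\frac{\lambda-\tau}{\sqrt2}\big)$,
and set $v(z)=u(t_z,x_z)$ and $V(z)=\frac12\int_{\Delta(z)}\dd W$. For
$h=(h_1,h_2)\in(0,\infty)^2$, let $m=h_1\wedge h_2$, $M=h_1\vee h_2$, and
$$
D_hv(z)=v(\tau+h_1,\lambda+h_2)-v(\tau+h_1,\lambda)
-v(\tau,\lambda+h_2)+v(\tau,\lambda).
$$
The variance of $D_hV(z)$ is
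$$
\Psi=\Psi_H(h)=2^{H-5/2}m^{2H}\Big(M-m+\frac{2m}{2H+1}\Big)\asymp m^{2H}M,
$$
and the main theorem of~\cite{LW} is the estimate
\begin{equation}\label{eq:LW}
\norm{D_hv(z)-F(v(z))D_hV(z)}_p\leq CM^H\Psi^{1/2}.
\end{equation}

Fix a cone $\Cc=\Delta(T,x_*)$. Call $(z,h)$ \emph{admissible} if $t_z\geq0$
and $z+h\in\overline\Cc$. Constants $C$ may depend on $T,p,H,\alpha,F$ and the
H\"older norm of $I_0$ on $\overline\Cc$, but not on $z$ or $h$. Under the
hypotheses of~\cite{LW} they are therefore uniform in $x_*$ as well.

An admissible pair determines a cell and a triangle containing it:
$$
\Pp=\Pp_z(h)=\{z+s:0<s_1<h_1,\ 0<s_2<h_2\},\qquad
\Tt=\Delta(z+h)\cap\{q>t_z\}.
$$
To each we attach a free wave and a scale:
\begin{align*}
v_\Pp(z+s)&=v(\tau+s_1,\lambda)+v(\tau,\lambda+s_2)-v(z),
&\varepsilon_\Pp&=m^HM^{1/2},\\
v_\Tt(P)&=\E[v(P)\mid\F_{t_z}],&\varepsilon_\Tt&=M^{H+1/2}.
\end{align*}
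Here $(\F_t)$ is the augmented filtration of $W$. Define $V_\Pp$ and $V_\Tt$
from $V$ in the same way. For $E\in\{\Pp,\Tt\}$, set
$$
\mathcal L_E=\frac12\int_\Pp F(v_E)\dd W,\qquad
\mathcal J_E=\frac12\int_\Pp(V-V_E)\dd W.
$$
Thus $\mathcal L_\Pp$ uses the solution only on the two incoming edges of the
cell. The variable $\mathcal L_\Tt$ uses it only up to time $t_z$ and, like
$F(v(z))D_hV(z)$, is centered Gaussian given $\F_{t_z}$.

\begin{theorem}[Sharp local linearization]\label{thm:main}
Assume Condition~\ref{cond:main}. Let $2\leq p<\infty$, let $(z,h)$ be
admissible, and let $E\in\{\Pp,\Tt\}$. Then
\begin{equation}\label{eq:main}
\norm{D_hv(z)-\mathcal L_E}_p\leq C\varepsilon_E\Psi^{1/2}.
\end{equation}
More precisely,
\begin{equation}\label{eq:second}
\norm{D_hv(z)-\mathcal L_E-(FF')(v(z))\mathcal J_E}_p
\leq CM^{\alpha H}\varepsilon_E\Psi^{1/2},
\end{equation}
where $\mathcal J_E$ is independent of $\F_{t_z}$ and
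$\norm{\mathcal J_E}_p\asymp\varepsilon_E\Psi^{1/2}$. Moreover,
\begin{equation}\label{eq:first}
\Big\|\mathcal L_E-F(v(z))D_hV(z)
-\frac12F'(v(z))\int_\Pp[v_E-v(z)]\dd W\Big\|_p
\leq CM^{H+\alpha H}\Psi^{1/2},
\end{equation}
and~\eqref{eq:LW} holds. No constant depends on $h_1/h_2$.
\end{theorem}

By~\eqref{eq:second}, the bound~\eqref{eq:main} gives the exact order as
$M\to0$ at every $z$ where $(FF')(v(z))$ is not almost surely zero. For
$E=\Pp$ the error is $O(\Psi)$, the square of the size of the increment. The
relative error then tends to zero as soon as \emph{one} side of the cell does.

The next theorem shows that the linear term has to be changed to obtain any
gain over~\eqref{eq:LW}. Let $y_1(q)=x_z-(t_z-q)$ and $y_2(q)=x_z+(t_z-q)$ be
the backward characteristics from $z$, and put
\begin{equation}\label{eq:Theta}
\Theta_i(z)=2^{H-2}\int_0^{t_z}F^2(u(q,y_i(q)))\dd q,\qquad
X(s)=\sum_{i=1}^2\Theta_i(z)^{1/2}B_i(s_i).
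\end{equation}
Here $B_1,B_2$ are standard fractional Brownian motions of index $H$. Let
$\mathcal N$ be standard normal, with $B_1,B_2,\mathcal N,W$ independent. Let
$\mathcal R=\{r\in[0,1]^2:r_1\vee r_2=1\}$ be the set of cell shapes. For
$r\in\mathcal R$ and a deterministic function $\phi$ on $[0,1]^2$, H\"older of
order greater than $\frac12-H$, define a seminorm by
$$
\Gamma_r(\phi)^2=
\begin{cases}
\Psi_H(r)^{-1}\,\E\big|\frac12\int_{\Pp_0(r)}\phi\dd W\big|^2,&r_1r_2>0,\\[3pt]
\int_0^1\phi(\vartheta r)^2\dd\vartheta,&r_1r_2=0.
\end{cases}
$$

\begin{theorem}[The frozen-coefficient remainder]\label{thm:law}
Assume Condition~\ref{cond:main}, and let $I_0$ be locally H\"older of some
order greater than $H$. Fix $z$ with $t_z>0$. If $M\to0$ and
$h/M\to r\in\mathcal R$, then
\begin{equation}\label{eq:law}
\frac{D_hv(z)-F(v(z))D_hV(z)}{M^H\Psi^{1/2}}
\longrightarrow F'(v(z))\,\Gamma_r(X)\,\mathcal N
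\end{equation}
in law, with convergence of all absolute moments. There is also $c_H>0$ such
that
\begin{equation}\label{eq:nogo}
\liminf_{M\to0}\ \inf_{\chi\in L^2(\F_{t_z})}
\frac{\norm{D_hv(z)-\chi D_hV(z)}_2^2}{M^{2H}\Psi}
\geq c_H\,\E\big[F'(v(z))^2(\Theta_1(z)\wedge\Theta_2(z))\big].
\end{equation}
\end{theorem}

By continuity of $u$, the right side of~\eqref{eq:nogo} is positive if $F'$ has
no zeros and $F(u_0(x_z\pm t_z))\neq0$. This covers the example $F=\tanh$,
$u_0(x)=e^{-x^2}$, $v_0=0$ simulated in~\cite{LW}. In that example $\E v(z)>0$,
so~\eqref{eq:main} is sharp as well.

As in~\cite{LW}, there is a statistical application. The rectangular quadratic
variation is shown in \cite[Theorem~4.2]{LW} to converge at rate $M^H$.
Assuming that $I_0$ is locally $(H+\frac12)$-H\"older, we obtain the rate
$M^{2H}$. If $F''$ is Lipschitz, we isolate an explicit nonnegative bias of
order $m^{2H}$, so the exponent $2H$ is optimal. Removing the bias leaves an
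error $O(M^{H+1/2})$ on every mesh.

Several ingredients come from earlier work. The cancellation of cones is
from~\cite{HOO,LW}, and the sectional bound~\eqref{eq:section} is
\cite[Lemma~2.4]{LW}. Inserting the linear evolution into the coefficient and
iterating is the principle behind Taylor expansions of SPDEs~\cite{Jentzen}.
For white noise, a mixed Gaussian limit with a variance like~\eqref{eq:Theta}
appears in \cite[Theorem~2]{HK}. Section~\ref{sec:qv} uses a discrete sewing
argument in the manner of~\cite{Gubinelli,LiuTindel}.

Section~\ref{sec:prelim} contains the estimates for stochastic integrals and
the proof of well-posedness. Theorems~\ref{thm:main} and~\ref{thm:law} are
proved in Section~\ref{sec:geometry}. Quadratic variations and estimation are
the subject of Section~\ref{sec:qv}.

\section{Rough-noise estimates on convex regions}\label{sec:prelim}

\subsection{Stochastic integrals}

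Let $a_H=H(\frac12-H)$, and let $\Hh$ be the completion of $C_c^\infty(\R)$ for
the norm
\begin{equation}\label{eq:H}
\norm g_\Hh^2=a_H\iint_{\R^2}|g(y)-g(y')|^2|y-y'|^{2H-2}\dd y\dd y'.
\end{equation}
This is a constant multiple of $\int|\widehat g(\xi)|^2|\xi|^{1-2H}\dd\xi$. For
a predictable square-integrable $\Hh$-valued process $g$, the integral
$\int_0^t\int_\R g\dd W$ is a continuous martingale with bracket
$\int_0^t\norm{g(q)}_\Hh^2\dd q$; see \cite[Section~2]{LHW}. For $p\geq2$, the
Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\!\int_\R g\dd W\Big\|_p^2
\leq C_p\int_0^t\big\|\norm{g(q)}_\Hh\big\|_p^2\dd q.
\end{equation}

Let $I=(a,b)$. Integrating out the variable that lies outside $I$
in~\eqref{eq:H}, we find
\begin{equation}\label{eq:identity}
\norm{\1_Ig}_\Hh^2=\int_Ig^2\omega_I\dd y
+a_H\iint_{I^2}|g(y)-g(y')|^2|y-y'|^{2H-2}\dd y\dd y',
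\end{equation}
where
\begin{equation}\label{eq:omega}
\omega_I(y)=H\big[(y-a)^{2H-1}+(b-y)^{2H-1}\big]\geq2H|I|^{2H-1},
\qquad\int_I\omega_I\dd y=|I|^{2H}.
\end{equation}

\subsection{A localized convolution estimate}

By (B1) we can fix $\gamma$ with $\frac12-H<\gamma<\alpha H$. A \emph{region}
is an open convex set $E\subset\Cc$. Let $E_q$ be its section at time $q$, and
put
$$
\ell_E=\sup_q|E_q|,\qquad\sigma_E^2=\frac14\int|E_q|^{2H}\dd q,\qquad
\K_EA(P)=\frac12\int_{E\cap\Delta(P)}A\dd W.
$$
We measure random fields on $E$ by
$$
[A]_{E,p}(q)=\sup_{y\in E_q}\norm{A(q,y)}_p
+\ell_E^\gamma\sup_{y\neq y'\in E_q}
\frac{\norm{A(q,y)-A(q,y')}_p}{|y-y'|^\gamma},
$$
which is zero if $E_q=\varnothing$, and by $[A]_{E,p}=\sup_q[A]_{E,p}(q)$.
These quantities increase with $E$. By H\"older's inequality,
\begin{equation}\label{eq:product}
[AA']_{E,p}\leq[A]_{E,2p}[A']_{E,2p}.
\end{equation}

\begin{lemma}\label{lem:conv}
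Let $E$ be a region, let $p\geq2$, and let $A$ be predictable with
$[A]_{E,p}<\infty$. For points $P,P'$ with time coordinates $t,t'$,
\begin{align}
\big\|\norm{\1_{E_q}A(q)}_\Hh\big\|_p&\leq C|E_q|^H[A]_{E,p}(q),
\label{eq:section}\\
\Big\|\int_EA\dd W\Big\|_p&\leq C\sigma_E[A]_{E,p},\label{eq:integral}\\
\norm{\K_EA(P)-\K_EA(P')}_p^2
&\leq C|P-P'|^{2H}\int_0^{t\vee t'}[A]_{E,p}(q)^2\dd q,\label{eq:Kholder}\\
[\K_EA]_{E,p}(t)^2&\leq C\ell_E^{2H}\int_0^t[A]_{E,p}(q)^2\dd q.
\label{eq:Knorm}
\end{align}
The constants depend only on $p,H,\gamma$.
\end{lemma}

\begin{proof}
Since $2\gamma+2H>1$, we have
$\iint_{I^2}|y-y'|^{2\gamma+2H-2}\dd y\dd y'=C|I|^{2\gamma+2H}$. Taking
$L^{p/2}$ norms in~\eqref{eq:identity} therefore gives~\eqref{eq:section}, and
\eqref{eq:integral} follows from~\eqref{eq:BDG}.

In null coordinates, a backward cone is a quadrant intersected with $\{q>0\}$.
Hence $\1_{\Delta(P)}-\1_{\Delta(P')}$ is a.e.\ a signed sum of the indicators
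of two convex pieces of characteristic strips. Both pieces lie in
$\{q<t\vee t'\}$ and have sections of length at most $\sqrt2|P-P'|$. Applying
\eqref{eq:BDG} and~\eqref{eq:section} to their intersections with $E$
proves~\eqref{eq:Kholder}.

The same two inequalities, applied to $E\cap\Delta(P)$, bound the first term of
$[\K_EA]_{E,p}(t)$. For the second term, use~\eqref{eq:Kholder} and
$\ell_E^\gamma|y-y'|^{H-\gamma}\leq\ell_E^H$.
\end{proof}

When $[A]_{E,p}<\infty$ for all $p$, we always take the continuous version of
$\K_EA$ given by \eqref{eq:Kholder} and Kolmogorov's theorem. We shall also use
the divided difference
$$
b(x,x')=\int_0^1F'(x'+\vartheta(x-x'))\dd\vartheta.
$$
It is bounded and $\alpha$-H\"older, with $b(x,x)=F'(x)$ and
$F(x)-F(x')=b(x,x')(x-x')$.

\subsection{Well-posedness}

Localization by stopping times is used for uniqueness in~\cite{HHLNT,LHW}. With
thresholds that grow slowly along the Picard sequence, it also gives existence.

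\begin{proposition}\label{prop:wp}
Under Condition~\ref{cond:main}, equation~\eqref{eq:SWE} has a unique solution.
On $\overline\Cc$, the constants in~\eqref{eq:regular} depend on the data only
through $\norm{I_0}_{C^H(\overline\Cc)}$.
\end{proposition}

\begin{proof}
\textit{Step 1: Uniform bounds.}
On $\overline\Cc$, let $u^{(0)}=I_0$ and $u^{(k+1)}=I_0+\K_\Cc F(u^{(k)})$. The
value of an iterate at a point does not depend on the cone containing that
point. As $F$ is Lipschitz, $[F(A)]_{\Cc,p}(q)\leq C+C[A]_{\Cc,p}(q)$. So
\eqref{eq:Knorm} gives
$$
[u^{(k+1)}]_{\Cc,p}(t)^2\leq C+C\int_0^t[u^{(k)}]_{\Cc,p}(q)^2\dd q.
$$
By induction, $[u^{(k)}]_{\Cc,p}(t)^2\leq Ce^{Ct}$. By~\eqref{eq:Kholder}, the
iterates satisfy~\eqref{eq:regular} uniformly in $k$.

\step{Step 2: Convergence.}
Let $\Lambda_k(t)$ be the pathwise $(\gamma/\alpha)$-H\"older seminorm of
$u^{(k)}$ on $\overline\Cc\cap\{q\leq t\}$. It is adapted, nondecreasing and
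left-continuous. Since $\gamma/\alpha<H$, Kolmogorov's theorem gives
$\sup_k\norm{\Lambda_k(T)}_8<\infty$. For $R\geq1$, put
$$
\Omega_t=\{\Lambda_k(t)\leq R(k+1)^{1/4}\text{ for all }k\geq0\}.
$$
The process $\1_{\Omega_t}$ is predictable and nonincreasing, and
$\mathbb P(\Omega_T^c)\leq CR^{-8}$.

On $\Omega_q$, the bounded function $b(u^{(k)},u^{(k-1)})(q,\cdot)$ has
$\gamma$-H\"older seminorm at most $CR(k+1)^{1/4}$. By locality of the
stochastic integral, multiplying an integrand by $\1_{\Omega_q}$ does not
change its integral up to time $t$ on the event $\Omega_t$. Thus,
by~\eqref{eq:Knorm}, the functions
$d_k(t)=[\1_{\Omega_t}(u^{(k+1)}-u^{(k)})]_{\Cc,2}(t)^2$ satisfy
$$
d_k(t)\leq CR^2(k+1)^{1/2}\int_0^td_{k-1}(q)\dd q,
\qquad\text{so}\qquad
d_k(t)\leq C\frac{(CR^2T)^k\sqrt{(k+1)!}}{k!}.
$$
The square roots of these bounds are summable. Letting $R\to\infty$, we see
that $u^{(k)}(P)$ converges in probability, and by Step~1 in every $L^p$. The
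limit $u$ satisfies~\eqref{eq:regular} and has a continuous adapted version.

The fields $F(u^{(k)})-F(u)$ are uniformly $H$-H\"older in $L^2$ and tend to
zero pointwise, hence uniformly. Since $\gamma<H$, interpolation gives
$[F(u^{(k)})-F(u)]_{\Cc,2}\to0$. So we may pass to the limit in the equation.

\step{Step 3: Uniqueness.}
Given solutions $u$ and $\tilde u$, let $\Omega_t$ be the event that both
H\"older seminorms up to time $t$ are at most $R$. As in Step~2, the bounded
function $d(t)=[\1_{\Omega_t}(u-\tilde u)]_{\Cc,2}(t)^2$ satisfies
$d(t)\leq CR^2\int_0^td(q)\dd q$. Hence $d=0$. Now let $R\to\infty$.
\end{proof}

From now on $f=F(u)$. This field satisfies~\eqref{eq:regular}, so
$[f]_{E,p}\leq C$ for every region $E$.

\section{Characteristic geometry and sharp linearization}\label{sec:geometry}

\subsection{The cell and its free waves}

Let $(z,h)$ be admissible. The length $|\Pp_q|$ grows linearly from $0$ to
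$\sqrt2m$ during a time $m/\sqrt2$, stays constant for a time $(M-m)/\sqrt2$,
and then decreases symmetrically. Hence, for $k>0$,
\begin{equation}\label{eq:profile}
\int|\Pp_q|^k\dd q=2^{(k-1)/2}m^k\Big(M-m+\frac{2m}{k+1}\Big).
\end{equation}
In particular $\sigma_\Pp^2=\Psi$, as in \cite[Proposition~3.2]{LW}.
By~\eqref{eq:omega},
\begin{equation}\label{eq:mu}
\mu_h(\mathrm dq,\mathrm dy)=(4\Psi)^{-1}\omega_{\Pp_q}(y)\dd y\dd q
\end{equation}
is a probability measure on $\Pp$ with density at least $c/(mM)$, where $c>0$
depends only on $H$. Dropping the last term of~\eqref{eq:identity}, we obtain
\begin{equation}\label{eq:coercive}
\E\Big|\frac12\int_\Pp A\dd W\Big|^2\geq
c\,\Psi\int_{[0,1]^2}\E\big[A(z+(h_1s_1,h_2s_2))^2\big]\dd s
\end{equation}
for every predictable $A$ with $[A]_{\Pp,2}<\infty$.

\begin{lemma}\label{lem:geometry}
We have $D_hv(z)=\frac12\int_\Pp f\dd W$ and $D_hV(z)=\frac12\int_\Pp\dd W$.
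For $E\in\{\Pp,\Tt\}$,
\begin{equation}\label{eq:free}
v-v_E=\K_Ef\quad\text{and}\quad V-V_E=\K_E1\qquad\text{on }\overline E,
\end{equation}
and
\begin{equation}\label{eq:gain}
[\K_EA]_{E,p}\leq C\varepsilon_E[A]_{E,p}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $D_h$ annihilates $I_0$, which has the form
$\phi_1(\tau)+\phi_2(\lambda)$. The alternating sum of the four cone indicators
is $\1_\Pp$ a.e. This gives the first assertion, which is
\cite[Lemma~3.1]{LW}.

If $z+s\in\overline\Pp$, then $\Pp\cap\Delta(z+s)=\Pp_z(s)$. Therefore
$\K_\Pp f(z+s)=D_sv(z)=(v-v_\Pp)(z+s)$. If $P\in\overline\Tt$, then
$\Tt\cap\Delta(P)=\Delta(P)\cap\{q>t_z\}$, and the martingale property gives
$\K_\Tt f(P)=(v-v_\Tt)(P)$. The same arguments apply to $V$.

Both regions last for a time at most $\sqrt2M$, while $\ell_\Pp=\sqrt2m$ and
$\ell_\Tt\leq2\sqrt2M$. So~\eqref{eq:gain} follows from~\eqref{eq:Knorm}.
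\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimates below hold for all finite $p\geq2$, so \eqref{eq:product} can be
used freely. Since $E$ lies after time $t_z$, factors that are
$\F_{t_z}$-measurable commute with integrals over subsets of $E$.

\step{Step 1: Oscillation of the coefficients.}
The set $\overline E$ contains $z$ and has diameter at most $CM$. Consequently,
a field $A$ that vanishes at $z$ and is $\beta$-H\"older in $L^p$ on
$\overline E$, with $\beta\geq\gamma$, satisfies $[A]_{E,p}\leq CM^\beta$. By
\eqref{eq:free} and~\eqref{eq:Kholder}, the field $v_E$ is $H$-H\"older in
$L^p$, uniformly in $(z,h)$, and $v_E(z)=v(z)$. It follows that
\begin{align}
[f-F(v(z))]_{E,p}+[v_E-v(z)]_{E,p}&\leq CM^H,\label{eq:osc1}\\
[b(v,v_E)-F'(v(z))]_{E,p}+[b(v_E,v(z))-F'(v(z))]_{E,p}&\leq CM^{\alpha H}.
\label{eq:osc2}
\end{align}
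In particular, $[b(v,v_E)]_{E,p}\leq C$.

\step{Step 2: The upper bounds.}
By Lemma~\ref{lem:geometry},
$$
D_hv(z)-\mathcal L_E=\frac12\int_\Pp b(v,v_E)\,\K_Ef\dd W.
$$
By \eqref{eq:product} and~\eqref{eq:gain}, the integrand has
$[\,\cdot\,]_{E,p}$ norm at most $C\varepsilon_E$. Since $\Pp\subset E$ and
$\sigma_\Pp=\Psi^{1/2}$, estimate~\eqref{eq:integral} proves~\eqref{eq:main}.
Next,
\begin{align*}
&b(v,v_E)\K_Ef-(FF')(v(z))\K_E1\\
&\qquad=\big(b(v,v_E)-F'(v(z))\big)\K_Ef+F'(v(z))\,\K_E\big(f-F(v(z))\big).
\end{align*}
By \eqref{eq:gain}--\eqref{eq:osc2}, the right side has norm at most
$C(M^{\alpha H}+M^H)\varepsilon_E$. This proves~\eqref{eq:second}. Finally,
$$
F(v_E)-F(v(z))-F'(v(z))(v_E-v(z))
=\big(b(v_E,v(z))-F'(v(z))\big)(v_E-v(z))
$$
has norm at most $CM^{H+\alpha H}$, which proves~\eqref{eq:first}.
Estimate~\eqref{eq:LW} follows from \eqref{eq:osc1} and~\eqref{eq:integral}.

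\step{Step 3: The size of $\mathcal J_E$.}
The variable $\mathcal J_E=\frac12\int_\Pp\K_E1\dd W$ depends only on the noise
after time $t_z$, so it is independent of $\F_{t_z}$. By \eqref{eq:integral}
and~\eqref{eq:gain}, $\norm{\mathcal J_E}_p\leq C\varepsilon_E\Psi^{1/2}$.

For the lower bound, let $P=z+s$ with $h_i/2\leq s_i\leq h_i$. Then
$$
\E[\K_\Pp1(P)^2]=\Psi_H(s)\geq c\,m^{2H}M,\qquad
\E[\K_\Tt1(P)^2]=\frac14\int_0^{(s_1+s_2)/\sqrt2}(2\rho)^{2H}\dd\rho
\geq cM^{2H+1}.
$$
These points fill a quarter of the cell. So~\eqref{eq:coercive} gives
$\norm{\mathcal J_E}_p\geq\norm{\mathcal J_E}_2\geq c\varepsilon_E\Psi^{1/2}$.
\end{proof}

Iteration gives approximations of every order, with no further smoothness
of~$F$.

\begin{proposition}\label{prop:higher}
In the setting of Theorem~\ref{thm:main}, let $v_E^0=v_E$ and
$v_E^{n+1}=v_E+\K_EF(v_E^n)$. For every $n\geq0$,
$$
\Big\|D_hv(z)-\frac12\int_\Pp F(v_E^n)\dd W\Big\|_p
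\leq C_n\varepsilon_E^{n+1}\Psi^{1/2}.
$$
\end{proposition}

\begin{proof}
We have $v_E^n(z)=v(z)$. By induction and~\eqref{eq:Kholder}, each $v_E^n$
satisfies~\eqref{eq:regular} on $\overline E$, uniformly in $(z,h)$. Hence
$[b(v,v_E^n)]_{E,p}\leq C_n$. Since $v-v_E^0=\K_Ef$ and
$v-v_E^{n+1}=\K_E\big(b(v,v_E^n)(v-v_E^n)\big)$, induction using
\eqref{eq:product} and~\eqref{eq:gain} gives
$[v-v_E^n]_{E,p}\leq C_n\varepsilon_E^{n+1}$ for all $p$. The same bound then
holds for $F(v)-F(v_E^n)$, and \eqref{eq:integral} applies.
\end{proof}

\begin{remark}
No approximation that is linear in the future noise has a better rate than
$\mathcal L_\Tt$. Indeed, let
$\mathcal L=\chi+\int_{t_z}^T\int_\R g\dd W$, with $\chi$ and $g$
square-integrable and $\F_{t_z}$-measurable. As $\E[\K_\Tt1\mid\F_{t_z}]=0$,
the It\^o isometry shows that $(FF')(v(z))\mathcal J_\Tt$ is orthogonal to
$\mathcal L-\mathcal L_\Tt$. So~\eqref{eq:second} gives
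$$
\norm{D_hv(z)-\mathcal L}_2\geq
\big(c\norm{(FF')(v(z))}_2-CM^{\alpha H}\big)M^{H+1/2}\Psi^{1/2}.
$$
\end{remark}

\subsection{The tangent field}

Assume the hypotheses of Theorem~\ref{thm:law}, and choose $\Cc$ containing
$z$. For small $M$, let $X_M$ be the continuous version of
$$
X_M(s)=M^{-H}\big(\E[v(z+Ms)\mid\F_{t_z}]-v(z)\big),\qquad s\in[0,1]^2.
$$
Let $c^\gamma$ be the closure of the smooth functions in $C^\gamma([0,1]^2)$.
It is a separable Banach space.

\begin{lemma}\label{lem:tangent}
As $M\to0$, the pair $(v(z),X_M)$ converges in law to $(v(z),X)$ in
$\R\times c^\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:regular} and Jensen's inequality,
$\norm{X_M(s)-X_M(s')}_p\leq C|s-s'|^H$, and $X_M(0)=0$. Kolmogorov's theorem
bounds $\E\norm{X_M}_{C^{\gamma'}}$ for $\gamma<\gamma'<H$, so the family is
tight in $c^\gamma$. To identify the limit, fix $s^1,\dots,s^n\in[0,1]^2$ and
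$c_1,\dots,c_n\in\R$.

\step{Step 1: Reduction to a martingale.}
Let $E_1(\rho)$ and $E_2(\rho)$ be the regions whose sections for $0<q<t_z$ are
$$
\big(y_1(q)-\sqrt2\rho,\,y_1(q)\big)\qquad\text{and}\qquad
\big(y_2(q),\,y_2(q)+\sqrt2\rho\big).
$$
Before time $t_z$, the set $\Delta(z+Ms)\setminus\Delta(z)$ is a.e.\ the union
of $E_1(Ms_1)$ and $E_2(Ms_2)$. Put $f_i(q)=f(q,y_i(q))$.
By~\eqref{eq:integral}, replacing $f$ with $f_i$ in the integral over
$E_i(Ms_i)$ costs $O(M^{2H})$ in $L^2$. The increment of $I_0$ is $o(M^H)$.
Therefore $\sum_kc_kX_M(s^k)=Y_M(t_z)+o(1)$ in $L^2$, where
$$
Y_M(t)=\int_0^t\!\int_\R g_M\dd W,\qquad g_M=\sum_{i=1}^2f_i\phi_{i,M},\qquad
\phi_{i,M}=\frac1{2M^H}\sum_kc_k\1_{E_i(Ms_i^k)}.
$$

\step{Step 2: The bracket.}
For $q<t_z$, the covariance of $W$ gives
$$
\norm{\phi_{i,M}(q)}_\Hh^2=2^{H-2}\kappa_i,\qquad
\kappa_i=\operatorname{Var}\Big(\sum_kc_kB_i(s_i^k)\Big).
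$$
Also $\norm{\phi_{i,M}(q)}_{L^1}\leq CM^{1-H}$. The two supports are at
distance at least $2(t_z-q)$, so~\eqref{eq:H} yields
$$
|\langle\phi_{1,M}(q),\phi_{2,M}(q)\rangle_\Hh|
\leq C\min\{1,\,M^{2-2H}(t_z-q)^{2H-2}\}.
$$
By dominated convergence,
$\langle Y_M\rangle_{t_z}\to\varsigma^2:=\kappa_1\Theta_1(z)+\kappa_2\Theta_2(z)$
almost surely.

\step{Step 3: Characteristic functions.}
It suffices to show that
$\E[Ze^{\mathrm iY_M(t_z)}]\to\E[Ze^{-\varsigma^2/2}]$ for every bounded random
variable $Z$. We use the classical exponential-martingale method; compare
\cite[Chapter~3]{HH}. The paths of $f_i$ are continuous. Truncating them at a
high level changes $Y_M$ and $\varsigma$ only on an event of small probability
that does not depend on $M$. So we may assume that $f_1,f_2$ are bounded.

Then $\mathcal E_M=\exp(\mathrm iY_M+\frac12\langle Y_M\rangle)$ is uniformly
bounded, and
$$
\mathcal E_M(t_z)=1+\mathrm i\int_0^{t_z}\!\int_\R\mathcal E_Mg_M\dd W.
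$$
The integrands are bounded in the predictable subspace of
$L^2(\Omega\times[0,t_z];\Hh)$. For $\psi\in C_c^\infty(\R)$, the Fourier form
of the inner product gives
$$
|\langle g_M(q),\psi\rangle_\Hh|\leq C_\psi\norm{g_M(q)}_{L^1}\leq CM^{1-H}.
$$
Products of such $\psi$ with bounded predictable processes span a dense
subspace. Hence the integrands tend weakly to zero. The It\^o integral is a
bounded linear map, so $\mathcal E_M(t_z)\to1$ weakly in $L^2(\Omega)$. By
Step~2, $Ze^{-\langle Y_M\rangle_{t_z}/2}\to Ze^{-\varsigma^2/2}$ strongly in
$L^2(\Omega)$. The expectation of the product therefore has the required limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\textit{Step 1: Continuity of $\Gamma$.}
Let $r\in\mathcal R$ with $r_1r_2>0$. For $0<\vartheta<1$, consider the section
$s_1+s_2=\vartheta(r_1+r_2)$ of $\Pp_0(r)$. Let $l_r(\vartheta)$ be its length
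divided by the maximal section length. Let $\phi_{r,\vartheta}$ be the
restriction of $\phi$ to it, parametrized affinely by $(0,1)$. By scaling,
$$
\Gamma_r(\phi)^2=
\frac{\int_0^1l_r(\vartheta)^{2H}
\norm{\1_{(0,1)}\phi_{r,\vartheta}}_\Hh^2\dd\vartheta}
{\int_0^1l_r(\vartheta)^{2H}\dd\vartheta}.
$$
Thus $\Gamma_r(\phi)\leq C\norm\phi_{C^\gamma}$ uniformly in $r$. If $r$ tends
to a degenerate shape $r^0$, then $l_r(\vartheta)\to1$ and the section shrinks
to the point $\vartheta r^0$. For smooth $\phi$, dominated convergence now
shows that $r\mapsto\Gamma_r(\phi)$ is continuous on all of $\mathcal R$. By
density and the uniform bound, $\Gamma$ is jointly continuous on
$\mathcal R\times c^\gamma$.

\step{Step 2: The limit law.}
Apply \eqref{eq:main} and~\eqref{eq:first} with $E=\Tt$. Since $\alpha H<1/2$,
\begin{equation}\label{eq:leading}
D_hv(z)-F(v(z))D_hV(z)=\frac12F'(v(z))\int_\Pp[v_\Tt-v(z)]\dd W
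+O(M^{H+\alpha H}\Psi^{1/2})
\end{equation}
in every $L^p$. The integrand is $\F_{t_z}$-measurable and equals $M^HX_M(s)$
at $z+Ms$. Given $\F_{t_z}$, the main term is therefore centered Gaussian with
variance
$$
M^{2H}\Psi\,F'(v(z))^2\,\Gamma_{h/M}(X_M)^2.
$$
Step~1 and Lemma~\ref{lem:tangent} give~\eqref{eq:law}. By~\eqref{eq:LW} the
left side of~\eqref{eq:law} is bounded in every $L^p$, so its moments converge.

\step{Step 3: Other frozen coefficients.}
Add $(F(v(z))-\chi)D_hV(z)$ to both sides of~\eqref{eq:leading}. This adds an
$\F_{t_z}$-measurable constant to the integrand and leaves the error term
unchanged. Let $\operatorname{var}_r(\phi)$ be the variance of
$\phi(r_1s_1,r_2s_2)$ for $s$ uniform on $[0,1]^2$. By~\eqref{eq:coercive}, for
every $\chi$ the new main term has second moment at least
$$
c\,M^{2H}\Psi\;\E\big[F'(v(z))^2\operatorname{var}_{h/M}(X_M)\big].
$$
Since $\mathcal R$ is compact, we may assume $h/M\to r$. By
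Lemma~\ref{lem:tangent} and Fatou's lemma, the lower limit of the expectation
is at least
$$
\E\big[F'(v(z))^2\operatorname{var}_r(X)\big]
=\frac{\E\big[F'(v(z))^2(r_1^{2H}\Theta_1(z)+r_2^{2H}\Theta_2(z))\big]}
{(2H+1)(2H+2)}.
$$
As $r_1\vee r_2=1$, this proves~\eqref{eq:nogo}.
\end{proof}

\section{Quadratic variations and bias-corrected estimation}\label{sec:qv}

In this section $F'$ is bounded and Lipschitz, and $I_0$ is locally
$(H+\frac12)$-H\"older. The latter is more regularity than~\cite{LW} assumes.
It holds, for example, if $u_0\in C^1$ and $v_0$ is locally bounded.

Fix a rectangle
$\mathcal D=[\tau_*,\tau_*+L_1]\times[\lambda_*,\lambda_*+L_2]\subset\overline\Cc$,
on which constants may now depend. For positive integers $N_1,N_2$, let
$h=(L_1/N_1,L_2/N_2)$ and $z_{ij}=(\tau_*+ih_1,\lambda_*+jh_2)$, where
$0\leq i<N_1$ and $0\leq j<N_2$. The statistics of~\cite{LW} and their common
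limit are
$$
Q_h=\frac{h_1h_2}\Psi\sum_{i,j}[D_hv(z_{ij})]^2,\qquad
S_h=h_1h_2\sum_{i,j}F^2(v(z_{ij})),\qquad
\mathcal A=\int_{\mathcal D}F^2(v(z))\dd z.
$$
The bias will be the product of
\begin{align*}
\beta_h&=\frac{1-2H}{4(4H-1)}\cdot
\frac{M-m+\frac{2m}{4H+1}}{M-m+\frac{2m}{2H+1}}\;m^{2H}\asymp m^{2H}
\qquad\text{and}\\
\mathcal B&=\int_{\mathcal D}F'(v(z))^2\big(\Theta_1(z)+\Theta_2(z)\big)\dd z.
\end{align*}
Below, $O(x)$ denotes a random variable whose $L^p$ norm is at most $C_px$ for
every finite $p$, uniformly in the mesh and in all indices.

\subsection{Two summation estimates}

For a region $E$, let $Z_E(t)=\frac12\int_{E\cap\{q<t\}}f\dd W$. When the time
is omitted from a martingale or its bracket, it is $T$.

\begin{lemma}\label{lem:disjoint}
Let $E_1,\dots,E_n$ be disjoint regions, let $w_i$ be real predictable
processes, and let $p\geq2$. For $t\leq T$,
\begin{equation}\label{eq:disjoint}
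\Big\|\sum_i\int_0^tw_i\dd Z_{E_i}\Big\|_p^2
\leq C\sum_i\sigma_{E_i}^2\sup_q\norm{w_i(q)}_{2p}^2.
\end{equation}
In particular,
\begin{equation}\label{eq:squares}
\Big\|\sum_i\big(Z_{E_i}^2-\langle Z_{E_i}\rangle\big)\Big\|_p^2
\leq C\sum_i\sigma_{E_i}^4.
\end{equation}
\end{lemma}

\begin{proof}
If functions $g_i$ vanish outside disjoint intervals, then for each $(y,y')$ at
most two of the differences $g_i(y)-g_i(y')$ are nonzero. So~\eqref{eq:H} gives
$\norm{\sum_ig_i}_\Hh^2\leq2\sum_i\norm{g_i}_\Hh^2$. Together with
\eqref{eq:BDG}, H\"older's inequality and~\eqref{eq:section}, this
proves~\eqref{eq:disjoint}. For~\eqref{eq:squares}, take $w_i=2Z_{E_i}$ and use
It\^o's formula.
\end{proof}

\begin{lemma}\label{lem:sewing}
Let $J$ range over the nonempty integer intervals in $J_0=\{0,\dots,N-1\}$.
\begin{itemize}
\item[(i)] Let $\kappa>0$, $\kappa\neq1$. Suppose that random variables
$\Xi(J)$ satisfy $\Xi(J)-\Xi(J')-\Xi(J'')=O(K|J|^\kappa)$ whenever $J$ is split
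into consecutive intervals $J',J''$. Then
$$
\sum_i\Xi(\{i\})=\Xi(J_0)+O(KN^{\kappa\vee1}).
$$
\item[(ii)] Let $N\delta\in\{L_1,L_2\}$. Suppose that $w_i=O(K_1)$,
$w_i-w_j=O(K_1(|i-j|\delta)^H)$ and $\sum_{i\in J}x_i=O(K_2|J|^{1/2})$. Then
$\delta\sum_iw_ix_i=O(K_1K_2\delta^H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Bisect $J_0$ repeatedly, as evenly as possible. Intervals of generation $k$
are split only if $2^k<N$. There are at most $2^k$ of them, each of size at
most $2N2^{-k}$. The total error is
$O\big(K\sum_{2^k<N}2^k(N2^{-k})^\kappa\big)$, as claimed.

(ii) Apply (i) to $\Xi(J)=w_{\min J}\sum_{i\in J}x_i$, with
$K=K_1K_2\delta^H$ and $\kappa=H+\frac12<1$. The remaining term is
$\delta\,\Xi(J_0)=O(K_1K_2\delta^{1/2})$.
\end{proof}

\subsection{Shifted Riemann sums}

We first work on one characteristic. Fix $\tau\in[\tau_*,\tau_*+L_1]$, and
write $\delta=h_2$, $N=N_2$ and $\lambda_i=\lambda_*+i\delta$. For
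$0\leq\rho\leq\delta$, put $Y_i=v(\tau,\lambda_i)$ and
$Y_i'=v(\tau,\lambda_i+\rho)$. For an integer interval $J\subset J_0$ with first
element $j$, define
$$
\Sigma_1(J)=\sum_{i\in J}(Y_i'-Y_i),\qquad
\Sigma_2(J)=\sum_{i\in J}\big[(Y_i'-Y_j)^2-(Y_i-Y_j)^2\big].
$$

\begin{lemma}\label{lem:blocks}
With $n=|J|$, we have $\Sigma_1(J)=O(\delta^Hn^{1/2})$ and
$\Sigma_2(J)=O(\delta^{2H}n^{H+1/2})$, uniformly in $\tau$ and $\rho$.
\end{lemma}

\begin{proof}
We use $n\delta\leq L_2$ throughout. For $\lambda\geq\lambda_j$, write
$v(\tau,\lambda)-Y_j=\phi(\lambda)+Z^\lambda$. Here $\phi$ is the corresponding
increment of $I_0$, and $Z^\lambda=Z_{E^\lambda}$, where $E^\lambda$ is the set
of points $(\tau',\lambda')$ of positive time with $\tau'<\tau$ and
$\lambda_j<\lambda'<\lambda$. Let $\phi_i,Z_i$ denote the values at $\lambda_i$,
and $\phi_i',Z_i'$ those at $\lambda_i+\rho$. All four are $O((n\delta)^H)$, and
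$|\phi_i'-\phi_i|\leq C\delta^{H+1/2}$.

The martingales $\xi_i=Z_i'-Z_i$ belong to disjoint strips with
$\sigma\leq C\delta^H$. By~\eqref{eq:disjoint},
$$
\Sigma_1(J)=O(n\delta^{H+1/2}+\delta^Hn^{1/2})=O(\delta^Hn^{1/2}).
$$
By It\^o's formula, the $i$th term of $\Sigma_2(J)$ equals
\begin{equation}\label{eq:five}
(\phi_i'-\phi_i)(\phi_i'+\phi_i+2Z_i')
+2\int_0^T(\phi_i+Z_i'(q))\dd\xi_i(q)
+2\int_0^T\xi_i\dd Z_i
+\big(\langle Z_i'\rangle-\langle Z_i\rangle\big).
\end{equation}
The first terms sum to $O(n\delta^{H+1/2}(n\delta)^H)$.
By~\eqref{eq:disjoint}, the second terms sum to
$O(n^{1/2}\delta^H(n\delta)^H)$. Both bounds are at most
$C\delta^{2H}n^{H+1/2}$.

For the other two terms, fix $q$. The section of $E^\lambda$ is
$(a,y(\lambda))$, where
$$
a=\max\{q-\sqrt2\tau,\sqrt2\lambda_j-q\},\qquad
y(\lambda)=\max\{a,\sqrt2\lambda-q\}.
$$
Put $p_i=y(\lambda_i)$, $p_i'=y(\lambda_i+\rho)$ and
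$I=(a,y(\lambda_j+n\delta))$. Then $|I|\leq\sqrt2n\delta$, and the intervals
$(p_i,p_i')\subset I$ are disjoint, with lengths at most $\sqrt2\delta$. Only
times with $I\neq\varnothing$ contribute.

\step{The third term of~\eqref{eq:five}.}
Its sum over $i$ is the stochastic integral of $\1_IGf$, where
$G(y)=\sum_{i\in J}\xi_i(q)\1_{\{y<p_i\}}$. By~\eqref{eq:disjoint}, for $y<y'$,
$$
\norm{G(y)}_{2p}^2\leq C\delta^{2H}n,\qquad
\norm{G(y)-G(y')}_{2p}^2\leq C\delta^{2H}\#\{i\in J:y<p_i\leq y'\}.
$$
Hence~\eqref{eq:identity} bounds $\big\|\norm{\1_IGf}_\Hh\big\|_p^2$ by
$$
C\delta^{2H}n\big(|I|^{2H}+|I|^{4H}\big)
+C\delta^{2H}\sum_{i\in J}\int_a^{p_i}\!\int_{p_i}^\infty
(y'-y)^{2H-2}\dd y'\dd y
\leq C\delta^{2H}n(n\delta)^{2H}.
$$
Now~\eqref{eq:BDG} gives the required bound.

\step{The fourth term of~\eqref{eq:five}.}
Its sum is $\frac14\int\sum_i[\Phi(p_i')-\Phi(p_i)]\dd q$, where
$\Phi(y)=\norm{\1_{(a,y)}f(q)}_\Hh^2$. Let $k(x)=x^{2H-1}\1_{\{x>0\}}$. Let
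$\psi(x)=f^2(q,x)-f^2(q,a)$ on $\overline I$, and $\psi(x)=0$ for $x\leq a$.
By~\eqref{eq:identity}, $\Phi=\Phi_1+\Phi_2$, where
$\Phi_2(y)=H\int_{-\infty}^y\psi(x)k(y-x)\dd x$ and
\begin{align*}
\Phi_1(y)={}&H\int_a^yf^2(q,x)k(x-a)\dd x+\frac12f^2(q,a)(y-a)^{2H}\\
&+a_H\iint_{(a,y)^2}|f(q,x)-f(q,x')|^2|x-x'|^{2H-2}\dd x\dd x'.
\end{align*}
The function $\Phi_1$ is nondecreasing. So its increments sum to at most
$\Phi_1(\sup I)=O((n\delta)^{2H})$, which suffices because $2H<H+\frac12$.

For $\Phi_2$ we use the Hardy--Littlewood argument for fractional
integrals~\cite{HL}. Since $H>1/4$, the field $\psi$ is
$(\frac12-H)$-H\"older in $L^p$. For $y<y'$, the function
$x\mapsto k(y'-x)-k(y-x)$ is integrable with integral zero. We may therefore
replace $\psi(x)$ by $\psi(x)-\psi(y)$ in the formula for
$\Phi_2(y')-\Phi_2(y)$. By scaling,
$$
\norm{\Phi_2(y')-\Phi_2(y)}_p
\leq C\int_\R|x-y|^{1/2-H}|k(y'-x)-k(y-x)|\dd x=C'(y'-y)^{H+1/2}.
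$$
The integral converges because its integrand decays like $|x|^{H-3/2}$. So the
increments of $\Phi_2$ sum to $O(n\delta^{H+1/2})$. Since
$n\delta^{H+1/2}=\delta^{2H}n^{H+1/2}(n\delta)^{1/2-H}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:riemann}
For $\zeta\in[0,h_1]\times[0,h_2]$, let
$S_h(\zeta)=h_1h_2\sum_{i,j}F^2(v(z_{ij}+\zeta))$. Uniformly in $\zeta$, we have
$S_h(\zeta)=\mathcal A+O(M^{2H})$. If $F\in C^2$ and $F''$ is Lipschitz, then
$S_h(\zeta)=\mathcal A+O(M^{H+1/2})$.
\end{proposition}

\begin{proof}
Since $\mathcal A$ is the average of $S_h(\zeta)$ over $\zeta$, it is enough to
estimate $S_h(\zeta)-S_h(0)$. Move one coordinate at a time; the reflection
$y\mapsto-y$ exchanges the two cases. With $g=F^2$ and the notation above, it
then suffices to show that
$$
\Upsilon=\delta\sum_{i<N}\big[g(Y_i')-g(Y_i)\big]
$$
is $O(\delta^{2H})$, respectively $O(\delta^{H+1/2})$. The local Lipschitz
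constant of $g'$ grows at most linearly, as does that of $g''$ in the second
case. So~\eqref{eq:regular} controls the Taylor remainders below.

First, $\Upsilon=\delta\sum_ig'(Y_i)(Y_i'-Y_i)+O(\delta^{2H})$. By
Lemmas~\ref{lem:sewing}(ii) and~\ref{lem:blocks}, this is $O(\delta^{2H})$.

Now let $F''$ be Lipschitz. With $j=\min J$, set
$$
\Xi(J)=g'(Y_j)\Sigma_1(J)+\tfrac12g''(Y_j)\Sigma_2(J).
$$
Split $J$ into consecutive intervals $J',J''$, and let $l=\min J''$. Then
$\Sigma_2(J)=\Sigma_2(J')+\Sigma_2(J'')+2(Y_l-Y_j)\Sigma_1(J'')$, so
\begin{align*}
\Xi(J)-\Xi(J')-\Xi(J'')
={}&\big[g'(Y_j)+g''(Y_j)(Y_l-Y_j)-g'(Y_l)\big]\Sigma_1(J'')\\
&+\tfrac12\big[g''(Y_j)-g''(Y_l)\big]\Sigma_2(J'').
\end{align*}
By Lemma~\ref{lem:blocks}, this is $O(\delta^{3H}|J|^{2H+1/2})$, and
$\Xi(J_0)=O(\delta^{H-1/2})$. As $2H+\frac12>1$, Lemma~\ref{lem:sewing}(i) gives
$\sum_i\Xi(\{i\})=O(\delta^{H-1/2})$. Finally,
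$g(Y_i')-g(Y_i)=\Xi(\{i\})+O(\delta^{3H})$. Hence
$\Upsilon=O(\delta^{H+1/2}+\delta^{3H})$, and $3H>H+\frac12$.
\end{proof}

\subsection{Rate and bias of the quadratic variation}

The bias comes from the double integral in~\eqref{eq:identity}. The next lemma
evaluates its integrand after summation over the grid.

\begin{lemma}\label{lem:bias}
Let $\rho>0$, and suppose that $\zeta$ and $\zeta+(\rho,\rho)$ lie in
$[0,h_1]\times[0,h_2]$. With $z_{ij}'=z_{ij}+\zeta$,
$$
h_1h_2\sum_{i,j}\big[F(v(z_{ij}'+(0,\rho)))-F(v(z_{ij}'+(\rho,0)))\big]^2
=\rho^{2H}\big(\mathcal B+O(M^H)\big),
$$
uniformly in $\zeta$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\xi_{ij}$ and $\eta_{ij}$ be the martingales $Z_E$ for the strips
$\Delta(z_{ij}'+(\rho,0))\setminus\overline{\Delta(z_{ij}')}$ and
$\Delta(z_{ij}'+(0,\rho))\setminus\overline{\Delta(z_{ij}')}$. Both strips have
$\sigma\leq C\rho^H$. Put $w_{ij}=F'(v(z_{ij}'))^2$. The increments of $I_0$ and
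the Taylor remainders of $F$ are $O(\rho^{2H})$. So the square in the statement
equals $w_{ij}(\eta_{ij}-\xi_{ij})^2+O(\rho^{3H})$.

Before the time of $z_{ij}'$, the sections of each strip have length
$\sqrt2\rho$ and one endpoint on a backward characteristic from $z_{ij}'$.
By~\eqref{eq:section}, replacing $f$ with its value at that endpoint changes the
squared $\Hh$ norm by $O(\rho^{3H})$. The rest of the strip lasts for a time
$\rho/\sqrt2$. Hence
$$
\langle\xi_{ij}\rangle+\langle\eta_{ij}\rangle
=\rho^{2H}(\Theta_1+\Theta_2)(z_{ij}')+O(\rho^{3H}).
$$
By \eqref{eq:regular} and~\eqref{eq:Theta}, the field
$F'(v)^2(\Theta_1+\Theta_2)$ is $H$-H\"older in every $L^p$. Therefore
$$
h_1h_2\sum_{i,j}w_{ij}\big(\langle\xi_{ij}\rangle+\langle\eta_{ij}\rangle\big)
=\rho^{2H}\big(\mathcal B+O(M^H)\big).
$$

It remains to bound the centered squares and the cross term. For fixed $j$, the
strips of the $\xi_{ij}$ are disjoint. By \eqref{eq:squares} and
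Lemma~\ref{lem:sewing}(ii),
$$
h_1\sum_iw_{ij}\big(\xi_{ij}^2-\langle\xi_{ij}\rangle\big)=O(\rho^{2H}h_1^H).
$$
The terms $\eta_{ij}^2-\langle\eta_{ij}\rangle$ are treated symmetrically. For
$i<i'$, the difference $\eta_{i'j}-\eta_{ij}$ is the mixed increment of $v$ over
a cell with sides $(i'-i)h_1\geq\rho$ and $\rho$. It is therefore
$O(\rho^H((i'-i)h_1)^{1/2})$. Thus Lemma~\ref{lem:sewing}(ii) applies to the
weights $w_{ij}\eta_{ij}$ and to $x_i=\xi_{ij}$, with $K_1=K_2=\rho^H$. It gives
$h_1\sum_iw_{ij}\eta_{ij}\xi_{ij}=O(\rho^{2H}h_1^H)$. Summing over the remaining
index finishes the proof.
\end{proof}

\begin{theorem}\label{thm:qv}
Let $F'$ be bounded and Lipschitz, and let $I_0$ be locally
$(H+\frac12)$-H\"older. For $1\leq p<\infty$ and all $N_1,N_2$,
\begin{equation}\label{eq:qv1}
\norm{Q_h-\mathcal A}_p+\norm{S_h-\mathcal A}_p\leq CM^{2H}.
\end{equation}
If also $F\in C^2$ and $F''$ is Lipschitz, then
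\begin{equation}\label{eq:qv2}
\norm{Q_h-\mathcal A-\beta_h\mathcal B}_p+\norm{S_h-\mathcal A}_p
\leq CM^{H+1/2}.
\end{equation}
\end{theorem}

\begin{proof}
The bounds for $S_h=S_h(0)$ are in Proposition~\ref{prop:riemann}. Let $Z_{ij}$
be the martingale of the cell $\Pp_{z_{ij}}(h)$, whose terminal value is
$D_hv(z_{ij})$. The cells are disjoint, so~\eqref{eq:squares} gives
$$
Q_h=\frac{h_1h_2}\Psi\sum_{i,j}\langle Z_{ij}\rangle+O\big(\sqrt{h_1h_2}\big).
$$
Expand each bracket by~\eqref{eq:identity}, and translate all cells to
$\Pp=\Pp_0(h)$. The first term of~\eqref{eq:identity} contributes
$\int S_h(\zeta)\,\mu_h(\mathrm d\zeta)$, with $\mu_h$ the probability
measure~\eqref{eq:mu}.

Two points $(q,y)$ and $(q,y')$ of $\Pp$ have null coordinates $\zeta+(\rho,0)$
and $\zeta+(0,\rho)$, with $\rho=|y-y'|/\sqrt2$ and $\zeta$ as in
Lemma~\ref{lem:bias}. By that lemma and Minkowski's inequality, the second term
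contributes $\mathcal B+O(M^H)$ multiplied by
$$
\frac{2^{-H}a_H}{4\Psi}\int\!\iint_{\Pp_q^2}|y-y'|^{4H-2}\dd y\dd y'\dd q
=2^{-H}\frac{1-2H}{4(4H-1)}\,
\frac{\int|\Pp_q|^{4H}\dd q}{\int|\Pp_q|^{2H}\dd q}.
$$
By~\eqref{eq:profile}, this factor is $\beta_h$. We have shown that
$$
Q_h=\int S_h(\zeta)\,\mu_h(\mathrm d\zeta)+\beta_h\mathcal B+O(M^{3H}+M).
$$
Both $3H$ and $1$ exceed $H+\frac12$, so Proposition~\ref{prop:riemann} gives
\eqref{eq:qv1} and~\eqref{eq:qv2}.
\end{proof}

If $M\to0$ with $M/m$ bounded, \eqref{eq:qv2} shows that
$(Q_h-\mathcal A)/\beta_h\to\mathcal B$ in every $L^p$. So the exponent
in~\eqref{eq:qv1} cannot be raised unless $\mathcal B=0$ almost surely. We make
no claim that the exponent in~\eqref{eq:qv2} is optimal.

\subsection{A corrected diffusion-multiplier estimator}

Let $v_\theta$ solve~\eqref{eq:SWE} with coefficient $\theta F$, where $F$ and
$H$ are known and $\theta>0$ is not. Define $Q_h$, $S_h$, $\mathcal A_\theta$
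and $\mathcal B_\theta$ by the formulas above, including~\eqref{eq:Theta}, using
the field $v_\theta$ and the function $F$. The estimator
$\widehat\theta_h=(Q_h/S_h)^{1/2}$ is shown to be consistent in
\cite[Proposition~4.3]{LW}. For even $N_1,N_2$, Richardson extrapolation gives a
second estimator based on the same observations:
$$
\widetilde Q_h=\frac{2^{2H}Q_h-Q_{2h}}{2^{2H}-1},\qquad
\widetilde\theta_h=\bigg(\frac{\max\{\widetilde Q_h,0\}}{S_h}\bigg)^{1/2}.
$$
Both estimators are set to zero when $S_h=0$.

\begin{proposition}
Assume the hypotheses of~\eqref{eq:qv2}, and let $\mathcal A_\theta>0$ almost
surely. As $M\to0$, with arbitrary aspect ratios,
$$
\widehat\theta_h=\theta
+\frac{\theta^3\mathcal B_\theta}{2\mathcal A_\theta}\,\beta_h
+O_{\mathbb P}(M^{H+1/2}),\qquad
\widetilde\theta_h=\theta+O_{\mathbb P}(M^{H+1/2}).
$$
\end{proposition}

\begin{proof}
Theorem~\ref{thm:qv} for the coefficient $\theta F$ gives
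$$
Q_h=\theta^2\mathcal A_\theta+\theta^4\beta_h\mathcal B_\theta+O(M^{H+1/2}),
\qquad S_h=\mathcal A_\theta+O(M^{H+1/2}).
$$
Since $\beta_{2h}=2^{2H}\beta_h$, we also have
$\widetilde Q_h=\theta^2\mathcal A_\theta+O(M^{H+1/2})$. Because
$\mathcal A_\theta>0$, division by $S_h$ preserves these error orders in
probability. Expand the square root at $\theta^2$. The quadratic remainder is
$O_{\mathbb P}(M^{4H})$, and $4H>H+\frac12$.
\end{proof}

\end{document}
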